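\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}

\begin{center}
\textbf{\Large Mad families and the prime ideal theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}

{\small We show that $ZF+DC+$``every filter on every set extends to an ultrafilter''$+$``there are no mad families'' is consistent relative to $ZFC$. Moreover, $DC$ can be replaced by $DC_{<\mu}$ for any prescribed regular uncountable $\mu$, and the model contains a Ramsey ultrafilter. We also prove a dichotomy for families of subsets of $\omega$ in this model, which rules out somewhat mad families and towers.}

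\head{Introduction}

We are interested in how much choice can hold in the absence of mad families (for us, mad families are infinite by definition). Models of $ZF+DC$ without mad families were obtained by Mathias from a Mahlo cardinal [Ma], by T\"ornquist from an inaccessible [To], and by Horowitz and Shelah from $ZFC$ alone [HwSh:1090]. Neeman and Norwood [NN] asked whether all filters must be meager in such a model. Horowitz and Shelah answered this in [HwSh:1103], with a model of $ZF+DC_{<\mu}$ that has a non-meager filter on $\omega$ and no mad families. A far stronger existence principle for filters is the Boolean prime ideal theorem $BPI$, which is equivalent to the statement that every proper filter on every set extends to an ultrafilter. This suggests the following.

\textbf{Question:} Does $ZF+DC+BPI$ prove that there is a mad family?

We shall see that it does not, and that neither large cardinals nor assumptions on cardinal arithmetic are needed to show this.

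\textbf{Theorem:} Let $V\models ZFC$ and let $\mu$ be regular and uncountable in $V$. There is a symmetric extension of $V$ by a ccc forcing that satisfies $ZF+DC_{<\mu}+BPI+$``there is a Ramsey ultrafilter on $\omega$''$+$``there are no mad families''.

As nonprincipal ultrafilters are non-meager, this strengthens the main theorem of [HwSh:1103]. Some bound $\mu$ is necessary, since $(\forall\lambda)DC_\lambda$ is equivalent to $AC$. We do not know whether choice for all well-ordered families can be added.

The closest earlier results on ultrafilters use an inaccessible cardinal. Larson and Zapletal [LaZa] showed that balanced extensions of Solovay's model have no mad families. Such extensions may contain a Ramsey ultrafilter, and by Kowalczyk and Zapletal [KoZa] they may satisfy the fragment of $BPI$ for $K_\sigma$ theories on locally compact Polish spaces. As for full $BPI$, models of $BPI+DC+\neg AC$ were given by Pincus [Pi2] and Ransom [Ra], and Zapletal [Za] recently found one without Vitali sets. Tachtsis [Ta] proved that $BPI$ and countable choice do not imply that every almost disjoint family on an arbitrary set extends to a maximal one. Note that the implication from the Ramsey property to the non-existence of mad families ([ScTo], [HLZ]) is of no help here, since a nonprincipal ultrafilter yields a set without that property.

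Our forcing is a finite support iteration along a homogeneous well-founded partial order $T$, and names are supported by finitely generated initial segments of $T$. The main requirement on $T$ is that the intersection of two supports is again finitely generated. It allows us to duplicate any support freely over a smaller one, which destroys mad families. It also allows us to prove $BPI$ by induction on the complexity of supports (claim 15, the heart of the paper).

Several ingredients come from earlier work. The argument against mad families adapts the one in [HwSh:1090] and [HwSh:1103], where a name is amalgamated with a copy of itself over a model containing a suitable ultrafilter. Deriving $BPI$ from a maximal invariant object and a partition property goes back to Halpern and L\'evy [HaLe] (see also Blass [Bl]); claim 15 plays the role that the Halpern--L\"auchli theorem has there. Obtaining $DC$ from objects that enumerate earlier objects is an idea of Pincus [Pi1], and moving a chain of supports into a single support is the shift completeness of Karagila and Schilhan [KaSc]. Iterations along well-founded partial orders go back to Hechler [He].

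In the last section we show that, in our model, every family that generates a proper tall ideal on $\omega$ contains large independent subfamilies. In particular, the somewhat mad families of [HwSh:1103] do not exist there.

\head{The prime ideal theorem without mad families}

\textbf{Hypothesis 1:} We work in $V\models ZFC$. The cardinal $\mu$ is regular and uncountable, and $\theta=(2^\mu)^+$. In a forcing notion, $q\le p$ means that $q$ is stronger than $p$.

\textbf{Definition 2:} A. $K$ is the class of structures $X=(X,<,(e_t,\ell_t)_{t\in X})$ such that:

a. $<$ is a well-founded strict partial order on $X$. We write $X_{<t}=\{s:s<t\}$ and $X_{\le t}=X_{<t}\cup\{t\}$. The \emph{rank} of a point is its rank in this order.

b. $e_t$ is a bijection from an ordinal $\alpha_t<\mu$ onto $X_{<t}$, and $\ell_t\in\mathcal H(\theta)$. We call $\ell_t$ the \emph{label} of $t$.

c. For all $s,t\in X$, the set $X_{\le s}\cap X_{\le t}$ is finitely generated. Here a subset of $X$ is \emph{finitely generated} (f.g.) if it is the union of finitely many, possibly zero, sets of the form $X_{\le u}$.

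B. An \emph{embedding} $f:X\to Y$ is an injection such that $e_{f(t)}=f\circ e_t$ and $\ell_{f(t)}=\ell_t$ for all $t\in X$.

C. $X\sqsubseteq Y$ means that $X$ is a downward closed subset of $Y$ with the induced structure.

\textbf{Observation 3:} a. An embedding is an isomorphism onto a downward closed set. It preserves ranks, and its restriction to $X_{\le t}$ is determined by its value at $t$.

b. The f.g. subsets of $X\in K$ have size $<\mu$ and are closed under finite unions and intersections. All ranks are $<\mu$. The f.g. members of $K$ have only set many isomorphism types.

c. The union of a $\sqsubseteq$-chain in $K$ is in $K$.

d. Suppose that $S$ is f.g., $S\sqsubseteq X_j\in K$ for $j\in J$, and $X_j\cap X_k=S$ for $j\ne k$. Then $\bigcup_jX_j\in K$. We call it the \emph{free amalgam} of the $X_j$ over $S$.

e. If $X\in K$ and $|X|<\mu$, then adding a top point to $X$, with any enumeration of $X$ of length $<\mu$ and any label, gives a f.g. member of $K$.

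\textbf{Proof:} In (d), if $s\in X_j$, $t\in X_k$ and $j\ne k$, then the set of common lower bounds of $s$ and $t$ is the intersection of the f.g. subsets $(X_j)_{\le s}\cap S$ and $(X_k)_{\le t}\cap S$ of $S$. The rest is immediate from the definitions. $\square$

\textbf{Claim 4:} There is $T\in K$ such that:

a. Every f.g. member of $K$ embeds into $T$.

b. Every isomorphism between f.g. subsets of $T$ extends to an automorphism of $T$.

\textbf{Proof:} For $X\in K$, let $M(X)$ consist of the automorphisms of $X$ and the isomorphisms between f.g. subsets of $X$. By 3(b), $M(X)$ is closed under inverses and under composition of partial maps. We use the usual free group construction to find $X^\#\in K$ such that $X\sqsubseteq X^\#$ and every member of $M(X)$ extends to an automorphism of $X^\#$.

Let $\Lambda$ be the free group on the set $M(X)$. For $w\in\Lambda$, let $\overline w\in M(X)$ be the composition of partial maps given by the reduced word for $w$, with $\overline 1=\mathrm{id}_X$. Cancellation can only enlarge domains, so $\overline u\circ\overline w\subseteq\overline{uw}$. Hence
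\[(u,x)\sim(w,y)\iff \overline{w^{-1}u}\,(x)=y\]
defines an equivalence relation on $\Lambda\times X$. Let $X^\#$ be the quotient, and let $i_w(x)=[w,x]$. Each $i_w$ is injective. Put $e_{[w,x]}=i_w\circ e_x$ and $\ell_{[w,x]}=\ell_x$, and let the points below $[w,x]$ be those in the range of $e_{[w,x]}$. This is well defined, because each $\overline w$ is an isomorphism between downward closed sets. Each $i_w$ is an isomorphism onto a downward closed set, so the order is transitive and well-founded. The common lower bounds of $[u,x]$ and $[w,y]$ form the image under $i_w$ of
\[X_{\le y}\cap \overline{w^{-1}u}\,\big[X_{\le x}\cap\dom\overline{w^{-1}u}\,\big],\]
which is f.g. Thus $X^\#\in K$. Identify $X$ with $i_1[X]$. For $h\in M(X)$, the automorphism $[w,x]\mapsto[hw,x]$ extends $h$, as $[h,x]=[1,h(x)]$ for $x\in\dom h$.

Let $T_0$ be a disjoint union of representatives of all f.g. isomorphism types, let $T_{n+1}=T_n^\#$, and let $T=\bigcup_nT_n$. An isomorphism between f.g. subsets of $T$ belongs to some $M(T_n)$, so it extends successively to automorphisms of $T_{n+1},T_{n+2},\dots$ $\square$

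\textbf{Definition 5:} Fix $T$ as in claim 4, and let $\Gamma$ be its automorphism group. A \emph{support} is a f.g. subset of $T$. For a support $S$, let $\Gamma_S$ be its pointwise stabilizer. If $S\sqsubseteq X$ and $X\in K$ is f.g., let $E(S,X)$ be the set of embeddings $X\to T$ that are the identity on $S$. By 4(b), $\Gamma_S$ acts transitively on $E(S,X)$.

\textbf{Observation 6:} Suppose that $A\sqsubseteq X$ are f.g. members of $K$, $\sigma:A\to T$ is an embedding, and $Z\supseteq\sigma[A]$ is a support. Then $\sigma$ extends to an embedding $h:X\to T$ with $h[X\setminus A]\cap Z=\emptyset$.

\textbf{Proof:} Form the free amalgam of $Z$ and a copy of $X$ over $\sigma[A]$. Embed it into $T$ by 4(a), and use 4(b) to make the embedding the identity on $Z$. $\square$

\textbf{Definition 7:} A. Let $D$ be a proper filter on $\omega$ containing the cofinite sets. The Laver forcing $\mathbb L_D$ consists of the pairs $(w,H)$ where $w\in[\omega]^{<\omega}$ is the \emph{stem} and $H:[\omega]^{<\omega}\to D$. We let $(w',H')\le(w,H)$ if $w'$ end-extends $w$, $H'(u)\subseteq H(u)$ for all $u$, and $k\in H(w'\cap k)$ for all $k\in w'\setminus w$.

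B. We define $\PP_X$ for all $X\in K$ by recursion on the height of $X$. For $t\in X$, let $X^t$ be the structure with universe $\alpha_t$ for which $e_t$ is an isomorphism onto $X_{<t}$.

a. If $\ell_t$ is a $\PP_{X^t}$-name forced to be a filter as in (A), let $\dot D_t=\ell_t$. Otherwise let $\dot D_t$ be the canonical name for the cofinite filter.

b. $Q_t$ is the set of pairs $(w,\dot H)$ where $w\in[\omega]^{<\omega}$ and $\dot H$ is a nice $\PP_{X^t}$-name for a function from $[\omega]^{<\omega}$ to $\dot D_t$, coded as a subset of $[\omega]^{<\omega}\times\omega$.

c. $\PP_X$ is the set of functions $p$ with finite domain contained in $X$ such that $p(t)\in Q_t$ for all $t\in\dom p$.

d. $q\le p$ if $\dom p\subseteq\dom q$ and, for all $t\in\dom p$, the condition $q\circ e_t\in\PP_{X^t}$ forces that $q(t)\le p(t)$ in $\mathbb L_{\dot D_t}$.

The objects $X^t$, $\dot D_t$ and $Q_t$ do not change when $t$ is moved by an embedding. Therefore an embedding $f:X\to Y$ induces an isomorphism $p\mapsto fp=p\circ f^{-1}$ from $\PP_X$ onto $\PP_{f[X]}\subseteq\PP_Y$. We use $e_t$ to regard $\PP_{X^t}$-names as $\PP_{X_{<t}}$-names.

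\textbf{Observation 8:} a. Let $X\sqsubseteq Y$. Restriction to $X$ is order preserving. If $p\in\PP_Y$, $q\in\PP_X$ and $q\le p\res X$, then $q\cup p\res(Y\setminus X)$ is a common extension of $p$ and $q$. Hence $\PP_X$ is a complete suborder of $\PP_Y$.

b. Every $\PP_X$ is ccc.

c. If $S$ is a support and $\dot D$ is a $\PP_S$-name for a filter as in 7(A), then there is $t\in T$ such that $T_{<t}=S$ and $\Vdash\dot D_t=\dot D$.

\textbf{Proof:} Clause (a) follows from 7(B)(d), since the comparison at $t$ involves only coordinates $\le t$.

For (b), two conditions with the same stems on their common domain are compatible: intersect the functions $\dot H$ pointwise. Now apply the $\Delta$-system lemma.

For (c), we show by induction on the height that $\PP_X\in\mathcal H(\theta)$ whenever the universe of $X$ is an ordinal $<\mu$. Indeed, by (b) and the induction hypothesis, each $Q_t$ is a subset of $\mathcal H(\theta)$ of size at most $(2^\mu)^{\aleph_0}=2^\mu$. It follows that over such a $\PP_X$, every name for a subset of $\mathcal P(\omega)$ is equivalent to a name in $\mathcal H(\theta)$. So we can add a top point to $S$ whose label is a copy of $\dot D$, and embed the result into $T$ over $S$ by observation 6. $\square$

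\textbf{Definition 9:} Let $\PP=\PP_T$. The group $\Gamma$ acts on $\PP$, on $\PP$-names, and on the algebra $\BB$ of regular open subsets of $\PP$. For $b\in\BB$ we write $p\Vdash b$ for $p\in b$. A support $S$ \emph{supports} an object if $\Gamma_S$ fixes that object. The groups $\Gamma_S$ generate a normal filter of subgroups of $\Gamma$. Let $\HS$ be the corresponding class of hereditarily symmetric names. For $G\subseteq\PP$ generic over $V$, let
\[V_1=\{\dot x[G]:\dot x\in\HS\}\quad\text{and}\quad G_S=G\cap\PP_S.\]
Let $\dot x_t$ name the union of the stems that occur in $G$ at the coordinate $t$. This set is infinite and almost contained in every member of $D_t=\dot D_t[G]$.

We use the standard facts on symmetric extensions ([Je], chapter 15): $V_1$ is a transitive model of $ZF$ between $V$ and $V[G]$, and for a formula $\varphi$ relativized to $V_1$, $\dot a\in\HS$ and $\pi\in\Gamma$, we have $p\Vdash\varphi(\dot a)$ iff $\pi p\Vdash\varphi(\pi\dot a)$. Every $\PP_S$-name is in $\HS$ and is supported by $S$. If $X\supseteq S$ supports $\dot a$ and $f\in E(S,X)$, then $f\dot a$ denotes $\pi\dot a$ for any $\pi\in\Gamma$ extending $f$.

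\textbf{Claim 10:} a. If $S$ supports $b\in\BB$ and $p\Vdash b$, then $p\res S\Vdash b$.

b. If $S$ supports a name for $a\subseteq\omega$, then $a\in V[G_S]$. If $S$ supports a name $\dot I$ for a subset of $\mathcal P(\omega)$, then there is a $\PP_S$-name forced to be equal to $\dot I\cap V[\dot G_S]$.

\textbf{Proof:} a. Let $q\le p\res S$. Choose supports $X,Z\supseteq S$ with $p\in\PP_X$ and $q\in\PP_Z$. By observation 6 and 4(b), there is $\pi\in\Gamma_S$ with $\pi[X]\cap Z=S$. Then $(\pi p)\res Z=p\res S$, so $q$ is compatible with $\pi p$ by 8(a). Also $\pi p\Vdash b$. Thus $b$ is dense below $p\res S$.

b. Apply (a) to the Boolean values of ``$n\in\dot a$'', and of ``$\dot y\in\dot I$'' for nice $\PP_S$-names $\dot y$. $\square$

A countable union of supports need not be contained in a support. The next two claims get around this by moving the union.

\textbf{Claim 11:} Let $\dot a\in\HS$ and let $\varphi$ be relativized to $V_1$. If $p\Vdash(\exists x\in V_1)\varphi(x,\dot a)$, then $p\Vdash\varphi(\dot x,\dot a)$ for some $\dot x\in\HS$.

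\textbf{Proof:} Let $S$ support $\dot a$, with $p\in\PP_S$. By the ccc, there are a countable maximal antichain $(p_k)_k$ below $p$ and names $\dot y_k\in\HS$ with $p_k\Vdash\varphi(\dot y_k,\dot a)$. Choose increasing supports $Y_k\supseteq S$ such that $p_k\in\PP_{Y_k}$ and $Y_k$ supports $\dot y_k$. Let $Y^+\in K$ be obtained by adding a new top point to $Y=\bigcup_kY_k$, and choose $h\in E(S,Y^+)$ by observation 6. Let $\pi_k\in\Gamma_S$ extend $h\res Y_k$.

The conditions $\pi_kp_k=hp_k$ form a maximal antichain below $p$ in $\PP_{h[Y]}$, hence in $\PP$, and $hp_k\Vdash\varphi(\pi_k\dot y_k,\dot a)$. The support $h[Y^+]$ supports all the $hp_k$ and all the $\pi_k\dot y_k$. So the mixture of the names $\pi_k\dot y_k$ along this antichain is in $\HS$, and it is as required. $\square$

\textbf{Claim 12:} $V_1\models DC_\lambda$ for every infinite cardinal $\lambda<\mu$.

\textbf{Proof:} Suppose that $p$ forces that, in $V_1$, $\dot J$ assigns a nonempty subset of $\dot C$ to every sequence of length $<\lambda$ from $\dot C$. Let $S$ support $\dot C,\dot J\in\HS$, with $p\in\PP_S$. We choose a $\sqsubseteq$-increasing sequence $(X_\xi:\xi\le\lambda)$ of f.g. members of $K$, starting with $X_0=S$, and names $\dot y^h_\xi\in\HS$ for $\xi<\lambda$ and $h\in E(S,X_{\xi+1})$, such that:

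1. $\pi\dot y^h_\xi=\dot y_\xi^{\pi\circ h}$ for $\pi\in\Gamma_S$.

2. $p\Vdash\dot y^h_\xi\in\dot J(\dot s_\xi^{h\res X_\xi})$, where for $g\in E(S,X_\xi)$ we let $\dot s^g_\xi$ be the canonical name for the sequence $(\dot y_\zeta^{g\res X_{\zeta+1}}:\zeta<\xi)$.

By (1), $g[X_\xi]$ supports $\dot s^g_\xi$, so $\dot s^g_\xi\in\HS$.

At a limit $\xi$, take the union of the earlier structures, which has size $<\mu$, and add a top point. Given $X_\xi$, pick $g\in E(S,X_\xi)$. By claim 11 there is $\dot y\in\HS$ with $p\Vdash\dot y\in\dot J(\dot s^g_\xi)$. Let $Y\supseteq g[X_\xi]$ support $\dot y$, and choose $X_{\xi+1}\sqsupseteq X_\xi$ so that $g$ extends to an isomorphism $h:X_{\xi+1}\to Y$. Put $\dot y_\xi^{\pi\circ h}=\pi\dot y$ for $\pi\in\Gamma_S$. This is well defined, covers all of $E(S,X_{\xi+1})$, and satisfies (1) and (2).

Finally, for any $g\in E(S,X_\lambda)$, $p$ forces that $s=\dot s^g_\lambda$ satisfies $s(\xi)\in\dot J(s\res\xi)$ for all $\xi<\lambda$. $\square$

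We turn to $BPI$. Everything up to the end of claim 15 takes place in $V$.

\textbf{Definition 13:} Let $S$ be a support.

A. An \emph{$S$-language} is a set $L$ of propositional variables with an action of $\Gamma_S$, such that each $v\in L$ is supported by some support $X\supseteq S$. In this case $fv$ is defined for $f\in E(S,X)$ as in definition 9. We write $v^1=v$ and $v^0=\neg v$.

B. An \emph{$S$-theory} in $L$ is a $\Gamma_S$-invariant set $\Phi$ of pairs $(p,\varphi)$, where $p\in\PP$ and $\varphi$ is a propositional formula over $L$. Let
\[\Phi[q]=\{\varphi:(p,\varphi)\in\Phi\text{ for some }p\ge q\}.\]
$\Phi$ is \emph{consistent} if $\Phi[q]$ is satisfiable for every $q\in\PP$. Let $\|\varphi\|_\Phi\in\BB$ be the set of conditions below which the open set $\{q:\Phi[q]\models\varphi\}$ is dense. Note that $\pi\|\varphi\|_\Phi=\|\pi\varphi\|_\Phi$ for $\pi\in\Gamma_S$.

C. A \emph{solution} of $\Phi$ is a map $m:L\to\BB$, extended to formulas by the Boolean operations, such that $m(\pi v)=\pi m(v)$ for $\pi\in\Gamma_S$, and $p\Vdash m(\varphi)$ for all $(p,\varphi)\in\Phi$.

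D. For a support $X\supseteq S$, let $Pr(S,X)$ be the following statement. Whenever $\Phi$ is a consistent $S$-theory in some $S$-language, $v$ is a variable of that language supported by $X$, and $p\in\PP_X$, there are $p'\le p$ in $\PP_X$ and $i<2$ such that the $S$-theory
\[\Phi\cup\{(fp',(fv)^i):f\in E(S,X)\}\]
is consistent.

\textbf{Observation 14:} Let $\Phi$ be a consistent $S$-theory in $L$.

a. If $q\Vdash\|\varphi_k\|_\Phi$ for all $k<n$, then $\bigwedge_{k<n}\varphi_k$ is satisfiable.

b. If every $v\in L$ is supported by some $X\supseteq S$ for which $Pr(S,X)$ holds, then $\Phi$ has a solution.

\textbf{Proof:} a. There is $q'\le q$ such that $\Phi[q']\models\varphi_k$ for all $k<n$.

b. By compactness and Zorn's lemma, we may assume that $\Phi$ is a maximal consistent $S$-theory in $L$. Let $m(v)=\|v\|_\Phi$. Fix $v$, and let $X$ be as in the assumption. By maximality, the conditions $p'\in\PP_X$ such that $(p',v^i)\in\Phi$ for some $i$ are dense in $\PP_X$, hence predense in $\PP$. Together with (a), this shows that $\|\neg v\|_\Phi$ is the complement of $m(v)$.

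Now let $(p,\varphi)\in\Phi$. Every $q\le p$ has an extension $q'$ such that, for each variable $v$ of $\varphi$, $q'\Vdash\|v^{i(v)}\|_\Phi$ for some $i(v)<2$. By (a), the assignment $v\mapsto i(v)$ satisfies $\varphi$, so $q'\Vdash m(\varphi)$. Hence $p\Vdash m(\varphi)$. $\square$

\textbf{Claim 15:} $Pr(S,X)$ holds for all supports $S\subseteq X$.

\textbf{Proof:} Let $\cx(S,S)=(0,0)$. If $X\ne S$, then the ranks of the points of $X\setminus S$ have a maximum $\gamma$, as $X$ is f.g. The points of $X\setminus S$ of rank $\gamma$ are maximal in $X$, so their number $k$ is finite. Let $\cx(S,X)=(\gamma,k)$. We argue by induction on $\cx(S,X)$ in the lexicographic order, for all pairs $(S,X)$ at once. Let $\Phi,v,p$ be as in 13(D).

Suppose first that $X=S$, so that $E(S,X)=\{\mathrm{id}\}$. If some $q\le p$ has $\Phi[q]\models v$, let $p'=q\res S$ and $i=1$. By 10(a), $p'\Vdash\|v\|_\Phi$, so $\Phi[q']\cup\{v\}$ is satisfiable for all $q'\le p'$. If there is no such $q$, then $p'=p$ and $i=0$ work.

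Now suppose that $\cx(S,X)=(\gamma,k)$ with $k\ge1$. Fix $t\in X\setminus S$ of rank $\gamma$, and let
\[R=S\cup T_{\le t},\qquad \Sigma=\{A:A\text{ is a support},\ S\subseteq A\subseteq X\setminus\{t\},\ A\cup R=X\}.\]
The support generated by $S$ and the maximal points of $X$ other than $t$ belongs to $\Sigma$. So $\Sigma$ is nonempty and directed, and every f.g. subset of $X\setminus\{t\}$ is contained in a member of $\Sigma$. Moreover,
\[\cx(R,X)<\cx(S,X)\quad\text{and}\quad\cx(S,A)<\cx(S,X)\text{ for }A\in\Sigma.\]

Strengthen $p$ in $\PP_X$ as follows. Put all points of $X\setminus S$ of rank $\gamma$ into its domain. Add to the stem at $t$ a number larger than all numbers in the stems at these points. Then add a still larger number to each of the other stems at these points. Lengthening the stem at a point requires changes only at that point and below it, so the steps do not interfere. Now no finite set end-extends both the stem at $t$ and the stem at another of these points. It follows that:

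$(*)_1$ If $f,f'\in E(S,X)$, the conditions $fp$ and $f'p$ are compatible, and $f(t)\ne f'(t)$, then $f(t)\notin f'[X]$.

Indeed, if $f(t)=f'(s)$, then $s$ is a point of $X\setminus S$ of rank $\gamma$ other than $t$, and $fp,f'p$ have conflicting stems at $f(t)$.

A \emph{probe} is a triple $\rho=(A,z,n)\in\Sigma\times Q_t\times\omega$; we write $A_\rho$ and $z_\rho$ for its first two entries. It is \emph{beyond} $(A_0,n_0)$ if $A\supseteq A_0$ and $n\ge n_0$. A probe describes a fresh copy of $t$, which is attached to the rest only along $A\cap R$ and carries the condition $z$. The number $n$ serves to tell such copies apart. In stage A we replace $t$ by probes and apply the induction hypothesis over $S$. In stage B we apply it over $R$. In stage C we combine the results.

\textbf{Stage A.} Let $L_1$ be the set of pairs $(\rho,g)$, where $\rho$ is a probe and $g\in E(S,A_\rho)$. With the action $\pi(\rho,g)=(\rho,\pi\circ g)$ this is an $S$-language, and $g[A_\rho]$ supports $(\rho,g)$. The \emph{root} of $(\rho,g)$ is $(\rho,g\res(A_\rho\cap R))$.

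Let $U\subseteq L_1$ be finite, and let $Z\supseteq S$ be a support containing $g[A_\rho]$ for all $(\rho,g)\in U$. A \emph{lifting of $U$ over $Z$} is a family $h$ that assigns to each root $\tau=(\rho,\sigma)$ of a member of $U$ an embedding $h_\tau\in E(S,R)$ extending $\sigma$, in such a way that the sets $h_\tau[R\setminus A_\rho]$ are disjoint from $Z$ and from each other. Liftings exist, by repeated use of observation 6.

If $(\rho,g)\in U$ has root $\tau$, then $g\cup h_\tau\in E(S,X)$. For a formula $\psi$ over $U$, let $\psi^h$ be the result of replacing each variable $(\rho,g)$ by $(g\cup h_\tau)v$. Let $z^h\in\PP$ be the condition that has the value $z_\rho$ at $h_\tau(t)$ for each root $\tau=(\rho,\sigma)$, and has no other coordinates.

If $h,h'$ are two liftings of $U$ over $Z$, then $\mathrm{id}_Z\cup\bigcup_\tau h'_\tau\circ h_\tau^{-1}$ is an isomorphism between supports. By 4(b):

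$(*)_2$ There is $\pi\in\Gamma_Z$ such that $\pi z^h=z^{h'}$ and $\pi(\psi^h)=\psi^{h'}$ for all $\psi$ over $U$.

Let $\Theta$ be the set of pairs $(q,\psi)$ such that, for some support $Z$ with $q\in\PP_Z$ and some lifting $h$ over $Z$ of the set of variables of $\psi$,
\[q\cup z^h\Vdash\|\psi^h\|_\Phi.\]
This is an $S$-theory in $L_1$. By $(*)_2$, if $Z$ is a witness, then every lifting over $Z$ works.

We check that $\Theta$ is consistent. Suppose that $(q_j,\psi_j)\in\Theta$, as witnessed by $Z_j$, and $q\le q_j$, for finitely many $j$. Choose a support $Z\supseteq\bigcup_jZ_j$ with $q\in\PP_Z$, and a lifting $h$ over $Z$ of all the variables of the $\psi_j$. Its restriction to the roots of the variables of $\psi_j$ is a lifting over $Z_j$. Hence $q\cup z^h\Vdash\|\psi_j^h\|_\Phi$ for every $j$. By 14(a), $\bigwedge_j\psi_j^h$ is satisfiable. It is a substitution instance of $\bigwedge_j\psi_j$, so the latter is satisfiable too.

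Since $\cx(S,g[A_\rho])=\cx(S,A_\rho)<\cx(S,X)$, the induction hypothesis and 14(b) give a solution $m$ of $\Theta$.

\textbf{Stage B.} For $f\in E(S,X)$ and a probe $\rho$, say that $q\in\PP$ \emph{fits $\rho$ at $f$} if
\[\dom q\cap f[R\setminus A_\rho]=\{f(t)\}\quad\text{and}\quad q(f(t))=z_\rho.\]
This depends only on $f\res R$, and therefore only on $f(t)$.

Consider the $R$-language $L_2=\{y_f:f\in E(R,X)\}$, with $\pi y_f=y_{\pi\circ f}$. For a formula $\varphi$ over $L_2$ and a probe $\rho$, let $\varphi^\rho$ be the formula over $L_1$ obtained by replacing each $y_f$ by $(\rho,f\res A_\rho)$. Let $\Psi$ be the set of pairs $(q,\varphi)$ for which there is $(A_0,n_0)\in\Sigma\times\omega$ such that:
\begin{quote}
if $\rho$ is beyond $(A_0,n_0)$ and $r\le q$ fits $\rho$ at $\mathrm{id}_X$, then $r\Vdash m(\varphi^\rho)$.
\end{quote}
Members of $\Gamma_R$ preserve fitting at $\mathrm{id}_X$ and commute with $m$. So $\Psi$ is an $R$-theory.

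We check that $\Psi$ is consistent. Suppose that $(q_j,\varphi_j)\in\Psi$ and $q\le q_j$ for finitely many $j$. We may assume that $t\in\dom q$. Choose $\rho=(A,q(t),n)$ beyond all the witnesses, with $(\dom q\cap R)\setminus\{t\}\subseteq A$. Then $q$ fits $\rho$ at $\mathrm{id}_X$, so $q\Vdash m(\bigwedge_j\varphi_j^\rho)$. Thus $\bigwedge_j\varphi^\rho_j$ is satisfiable, and hence so is $\bigwedge_j\varphi_j$.

By $Pr(R,X)$, applied to $\Psi$, $y_{\mathrm{id}}$ and $p$, there are $p'\le p$ in $\PP_X$ and $i<2$ such that $\Psi\cup\{(fp',y_f^i):f\in E(R,X)\}$ is consistent. We shall show that these $p'$ and $i$ are as required. First we prove:

$(*)_3$ Suppose that $F\subseteq E(S,X)$ is finite and nonempty, and its members agree at $t$. Let $Y=\bigcup_{f\in F}f[X]$, let $q\in\PP_Y$ satisfy $q\le fp'$ for all $f\in F$, and let $(A_0,n_0)\in\Sigma\times\omega$. Then there are $\rho$ beyond $(A_0,n_0)$ and $q'\le q$ in $\PP_Y$ such that, for all $f\in F$, $q'$ fits $\rho$ at $f$ and $q'\Vdash m((\rho,f\res A_\rho)^i)$.

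The members of $F$ agree on $R$, and the statement is invariant under $\Gamma_S$. So we may assume that $F\subseteq E(R,X)$. Let $\varphi=\bigwedge_{f\in F}y_f^i$. By the choice of $p'$, we have $(q,\neg\varphi)\notin\Psi$. Hence there are $\rho$ beyond $(A_0,n_0)$ and $r'\le r\le q$ such that $r$ fits $\rho$ at $\mathrm{id}_X$ and $r'\Vdash m(\varphi^\rho)$. The set $Z=\bigcup_{f\in F}f[A_\rho]$ supports $m(\varphi^\rho)$, so $r'\res Z\Vdash m(\varphi^\rho)$ by 10(a). Let
\[q'=r'\res Z\ \cup\ r\res(Y\setminus Z).\]
By 8(a), $q'\le r\res Y\le q$ and $q'\le r'\res Z$. Each $f\in F$ is injective and is the identity on $R$, so $R\setminus A_\rho\subseteq Y\setminus Z$. Thus $q'$ still fits $\rho$, and $(*)_3$ is proved.

\textbf{Stage C.} Suppose towards a contradiction that $\Phi\cup\{(fp',(fv)^i):f\in E(S,X)\}$ is inconsistent. By compactness, there are $q\in\PP$ and a finite $F\subseteq E(S,X)$ such that $q\le fp'$ for all $f\in F$, and $\Phi[q]\models\chi$, where
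\[\chi=\neg\bigwedge_{f\in F}(fv)^i.\]
As $\Phi$ is consistent, $F\neq\emptyset$. Let $Y=\bigcup_{f\in F}f[X]$ and $q_0=q\res Y$. Then $q_0\le fp'$ for $f\in F$, and $q_0\Vdash\|\chi\|_\Phi$ by 10(a).

Partition $F$ into classes $F_1,\dots,F_N$ according to the value at $t$, and let $Y_j=\bigcup_{f\in F_j}f[X]$. If $f,f'\in F$ lie in different classes, then $f[R]\cap f'[X]$ is finitely generated by 3(b), and it omits $f(t)$ by $(*)_1$. Therefore there is $A_0\in\Sigma$ such that:

$(*)_4$ If $f\in F_j$ and $l\ne j$, then $f[R\setminus A_0]\cap Y_l=\emptyset$.

For $j=1,\dots,N$ in turn, apply $(*)_3$ to $F_j$ and $q_{j-1}\res Y_j$. This gives a probe $\rho_j=(A_j,z_j,n_j)$ with $A_j\supseteq A_0$ and $n_j$ larger than the earlier $n_l$, and a condition $q_j'\le q_{j-1}\res Y_j$ in $\PP_{Y_j}$. Let $q_j=q'_j\cup q_{j-1}\res(Y\setminus Y_j)$. Then $q_j\le q_{j-1}$ and $q_j\le q'_j$. Hence $q_N\Vdash m(\neg\psi)$, where
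\[\psi=\neg\bigwedge_{j=1}^N\ \bigwedge_{f\in F_j}(\rho_j,f\res A_j)^i.\]

Let $C_j=f[R\setminus A_j]$ for $f\in F_j$; this does not depend on the choice of $f$. Let $Z=\bigcup_j\bigcup_{f\in F_j}f[A_j]$. By $(*)_4$ and the injectivity of the members of $F$, $Y$ is the disjoint union of $Z,C_1,\dots,C_N$. Again by $(*)_4$, the steps after step $j$ change nothing on $C_j$. So $q_N$ fits $\rho_j$ at every $f\in F_j$.

The variables of $\psi$ that come from $F_j$ share one root $\tau_j$, and the $\tau_j$ are distinct because the $n_j$ are. Put $h_{\tau_j}=f\res R$ for $f\in F_j$. By the previous paragraph, $h$ is a lifting over $Z$ of the variables of $\psi$, and
\[\psi^h=\chi,\qquad q_N=(q_N\res Z)\cup z^h.\]
As $q_N\le q_0$, we have $q_N\Vdash\|\chi\|_\Phi$. This shows that $(q_N\res Z,\psi)\in\Theta$. But $m$ is a solution of $\Theta$, so $q_N\Vdash m(\psi)$, a contradiction. $\square$

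\textbf{Claim 16:} A implies B where:

A. a. $S$ supports $\dot B,\dot F\in\HS$, as well as the names for the operations of $\dot B$.

b. $p_0\in\PP_S$ forces that $\dot B$ is a Boolean algebra and $\dot F$ is a proper filter in it.

B. There is $\dot U\in\HS$, supported by $S$, which $p_0$ forces to be an ultrafilter of $\dot B$ extending $\dot F$.

\textbf{Proof:} Regard the set $L$ of names occurring in $\dot B$ as an $S$-language. Put $(p,\varphi)$ into $\Phi$ if $p\le p_0$ and $p$ forces that the variables of $\varphi$ belong to $\dot B$ and that the value of $\varphi$ in $\dot B$ belongs to $\dot F$. This is an $S$-theory. It is consistent, since a finite conjunction from $\Phi[q]$ is forced by $q$ to have a nonzero value and is therefore satisfiable. By claim 15 and 14(b), it has a solution $m$. Let
\[\dot U=\{(\dot b,p):\dot b\in L,\ p\Vdash\dot b\in\dot B\text{ and }p\Vdash m(\dot b)\}.\]
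Then $\dot U\in\HS$ is supported by $S$. Let $p_0\in G$. For $\dot b\in L$ with $\dot b[G]\in\dot B[G]$, declare $\dot b$ true if $G$ meets $m(\dot b)$. This assignment satisfies every formula whose value in $\dot B[G]$ lies in $\dot F[G]$. In particular, it depends only on $\dot b[G]$, and it defines a homomorphism from $\dot B[G]$ to $2$ that sends $\dot F[G]$ to $1$. The preimage of $1$ is $\dot U[G]$. $\square$

\textbf{Claim 17:} In $V_1$ there is a Ramsey ultrafilter on $\omega$.

\textbf{Proof:} For $\gamma\le\mu$, let $B_\gamma$ be the union of the algebras $\mathcal P(\omega)\cap V[G_Z]$ over all supports $Z$ whose points have rank $<\gamma$. These algebras have $\Gamma$-invariant names in $\HS$. They increase continuously, and $B_\mu=\mathcal P(\omega)\cap V_1$ by 10(b). We choose $\Gamma$-invariant names $\dot U_\gamma\in\HS$ for an increasing sequence of ultrafilters of the $B_\gamma$ that contain the cofinite sets. Start with any nonprincipal ultrafilter of $V$, and take unions at limits.

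Given $\dot U_\gamma$, call a point $t$ of rank $\gamma$ \emph{suitable} if $T_{<t}$ is a support and $\Vdash\dot D_t\subseteq\dot U_\gamma$. The set of suitable points is $\Gamma$-invariant. We show that $U_\gamma$ and the sets $x_t$, for suitable $t$, generate a proper filter in $B_{\gamma+1}$. Claim 16, with $S=\emptyset$, then extends this filter to $\dot U_{\gamma+1}$.

Let $t_1,\dots,t_n$ be distinct suitable points. Suppose that $p\Vdash\dot b\in\dot U_\gamma$, where $\dot b$ is a $\PP_Z$-name and the points of the support $Z$ have rank $<\gamma$. We may assume that $T_{<t_j}\subseteq Z$ and that $p(t_j)=(w_j,\dot H_j)$ is defined for each $j$. By 10(a), $p\res Z$ forces that $\dot b\cap\bigcap_j\dot H_j(w_j)$ belongs to $\dot U_\gamma$, and so is infinite. Choose $q\le p\res Z$ in $\PP_Z$ and $k$ above all the $w_j$ such that $q$ forces $k$ into this set. By 10(a), $q\res T_{<t_j}\Vdash k\in\dot H_j(w_j)$. So we may add $k$ to each stem $w_j$ in $q\cup p\res(T\setminus Z)$. The result extends $p$ and forces $k\in\dot b\cap\bigcap_j\dot x_{t_j}$, as needed.

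Let $U=U_\mu$, and let $c:[\omega]^2\to2$ be in $V_1$, say $c\in V[G_S]$. By 10(b) and 8(c), there is $t$ such that $T_{<t}=S$ and $\dot D_t$ names $U\cap V[G_S]$. This $t$ is suitable at the stage given by its rank, so $x_t\in U$. In $V[G_S]$, choose $i_n$ with $\{k>n:c(\{n,k\})=i_n\}\in D_t$, and $i$ with $\{n:i_n=i\}\in D_t$. Let
\[H(w)=\{k:i_k=i,\text{ and }k>n\text{ and }c(\{n,k\})=i_n\text{ for all }n\in w\}\in D_t.\]
By density, $G$ contains a condition whose function at $t$ is pointwise contained in $H$. If $w$ is its stem at $t$, then $x_t\setminus w\in U$ is homogeneous for $c$ with color $i$. $\square$

\textbf{Theorem 18:} $V_1$ has the same cardinals and cofinalities as $V$, and it satisfies $ZF+DC_{<\mu}+BPI+$``there is a Ramsey ultrafilter on $\omega$''$+$``there are no mad families''.

\textbf{Proof:} 1. Cardinals and cofinalities are preserved since $\PP$ is ccc and $V\subseteq V_1\subseteq V[G]$.

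2. Claims 12, 16 and 17 give $DC_{<\mu}$, $BPI$ and the Ramsey ultrafilter, respectively.

3. The absence of mad families is a special case of claim 21 in the next section. $\square$

\head{Somewhat mad families}

\textbf{Definition 19:} Let $\mathcal F\subseteq\mathcal P(\omega)$. For $a\subseteq\omega$, write $a^1=a$ and $a^0=\omega\setminus a$.

a. $\mathcal F$ is \emph{proper} if no finite union of its members is cofinite.

b. $\mathcal F$ is \emph{tall} if every infinite subset of $\omega$ has infinite intersection with one of its members.

c. ([HwSh:1103]) $\mathcal F\subseteq[\omega]^\omega$ is \emph{somewhat mad} if it is proper and tall, and any two of its members are almost disjoint or $\subseteq^*$-comparable. We state properness explicitly in order to exclude trivial families such as $\{\omega\}$.

d. A sequence $(a_\xi:\xi<\lambda)$ is \emph{independent} if $\bigcap_{j<k}a_{\xi_j}^{i_j}$ is infinite for all distinct $\xi_0,\dots,\xi_{k-1}$ and all $i_0,\dots,i_{k-1}<2$.

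Mad families are somewhat mad. So are the proper nearly mad families of [NN], that is, the proper families that are maximal with respect to any two members being almost disjoint or almost equal.

\textbf{Claim 20:} In $V_1$, A implies B where:

A. $\mathcal F\subseteq\mathcal P(\omega)$ is proper and tall.

B. For every infinite $\lambda<\mu$, there is an independent sequence of length $\lambda$ of members of $\mathcal F$.

\textbf{Proof:} Suppose that $p_0$ forces that $\dot{\mathcal F}\in\HS$ is proper and tall in $V_1$. Let $S$ support $\dot{\mathcal F}$, with $p_0\in\PP_S$. Let $\dot I$ be a name, supported by $S$, for the ideal generated by $\dot{\mathcal F}$ and the finite sets. By 10(b), $p_0$ forces that $\dot I\cap V[\dot G_S]$ is a proper ideal in $V[\dot G_S]$. So there is a $\PP_S$-name $\dot D$ for a nonprincipal ultrafilter of $V[\dot G_S]$ such that $p_0\Vdash\dot D\cap\dot I=\emptyset$. By 8(c), choose $t$ with $T_{<t}=S$ and $\Vdash\dot D_t=\dot D$. By tallness and claim 11, there is $\dot a\in\HS$ such that
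\[p_0\Vdash\text{``}\dot a\in\dot{\mathcal F}\text{ and }\dot a\cap\dot x_t\text{ is infinite''}.\]
Let $X\supseteq S$ support $\dot a$. For $p\le p_0$ in $\PP_X$ and $i<2$, define the $\PP_S$-name
\[\dot u^i_p=\{(\check n,q\res S):q\in\PP_X,\ q\le p,\ q\Vdash n\in\dot a^i\}.\]
By 10(a), $p\Vdash\dot a^i\subseteq\dot u^i_p$. We show that

$(*)$ $p\res S\Vdash\dot u^0_p,\dot u^1_p\in\dot D$.

By 10(a), it suffices to see that $p$ forces this. The set $u^1_p$ contains $a$, so it has infinite intersection with $x_t$. As $x_t$ is almost contained in every member of $D$, the complement of $u_p^1$ is not in $D$. The complement of $u^0_p$ is contained in $a$, so it belongs to $I$, and hence it is not in $D$ either. Both sets lie in $V[G_S]$, where $D$ is an ultrafilter, and $(*)$ follows.

Form the free amalgam of $\lambda$ copies of $X$ over $S$, add a top point, and embed the result into $T$ over $S$. We get embeddings $f_\xi\in E(S,X)$ for $\xi<\lambda$, whose ranges pairwise intersect in $S$ and are all contained in one support. Let $\dot a_\xi=f_\xi\dot a$. The canonical name for $(\dot a_\xi:\xi<\lambda)$ is in $\HS$, and $p_0\Vdash\dot a_\xi\in\dot{\mathcal F}$ for every $\xi$.

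It remains to prove independence. Let $q\le p_0$ and $n_0<\omega$. Fix $k\ge1$, distinct $\xi_j<\lambda$ and $i_j<2$ for $j<k$, and write $g_j=f_{\xi_j}$. Let $p_j=g_j^{-1}(q\res g_j[X])\in\PP_X$. Then $p_j\res S=q\res S$, so $p_j\le p_0$. By $(*)$, $q\res S$ forces that $\bigcap_{j<k}\dot u^{i_j}_{p_j}$ is infinite. Hence there are $n>n_0$, $r\le q\res S$ in $\PP_S$, and $q_j\le p_j$ in $\PP_X$ such that
\[r\le q_j\res S\quad\text{and}\quad q_j\Vdash n\in\dot a^{i_j}\qquad(j<k).\]
Let $Y=\bigcup_{j<k}g_j[X]$ and $q'=r\cup\bigcup_{j<k}g_j\big(q_j\res(X\setminus S)\big)$. The sets $g_j[X\setminus S]$ are pairwise disjoint, so $q'\in\PP_Y$. By 8(a),
\[q'\res g_j[X]\le g_jq_j\le q\res g_j[X]\qquad(j<k).\]
Thus $q'\le q\res Y$, so $q'$ is compatible with $q$, and $q'\Vdash n\in\bigcap_{j<k}\dot a_{\xi_j}^{i_j}$. By density, $p_0$ forces that this intersection is infinite. $\square$

\textbf{Claim 21:} The following hold in $V_1$:

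a. There are no somewhat mad families. In particular, there are no mad families and no proper nearly mad families.

b. Every $\subseteq^*$-chain of infinite subsets of $\omega$ has an infinite pseudo-intersection.

c. No set carries an infinite maximal family of infinite subsets with pairwise finite intersections.

\textbf{Proof:} a. Two members of an independent sequence are neither almost disjoint nor $\subseteq^*$-comparable, so claim 20 applies.

b. Otherwise the complements of the members of the chain form a proper tall $\subseteq^*$-chain, contradicting claim 20.

c. Given such a family, use $DC$ to choose countably many distinct members and a countably infinite subset of each. The union $C$ of these subsets is countable. The infinite traces of the family on $C$ form a mad family on $C$, contradicting (a). $\square$

\textbf{\large References}

[Bl] Andreas Blass, Prime ideals yield almost maximal ideals, Fund. Math. \textbf{127} (1987), 57--66.

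[HaLe] J. D. Halpern and A. L\'evy, The Boolean prime ideal theorem does not imply the axiom of choice, Proc. Sympos. Pure Math. \textbf{13}, Part I (1971), 83--134.

[He] Stephen H. Hechler, On the existence of certain cofinal subsets of ${}^\omega\omega$, Proc. Sympos. Pure Math. \textbf{13}, Part II (1974), 155--173.

[HLZ] Jialiang He, Jintao Luo and Shuguo Zhang, Ramsey property and pathological sets: almost disjointness, independence and other maximal objects, arXiv:2604.26570.

[HwSh:1090] Haim Horowitz and Saharon Shelah, Can you take Toernquist's inaccessible away? arXiv:1605.02419.

[HwSh:1103] Haim Horowitz and Saharon Shelah, Mad families and non-meager filters, arXiv preprint, January 2017.

[Je] Thomas Jech, Set Theory, third millennium edition, Springer, 2003.

[KaSc] Asaf Karagila and Jonathan Schilhan, Geometric condition for Dependent Choice, arXiv:2212.10261.

[KoZa] Jacob Kowalczyk and Jind\v rich Zapletal, More on the Boolean Prime Ideal Theorem, arXiv:2607.16747.

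[LaZa] Paul B. Larson and Jind\v rich Zapletal, Geometric Set Theory, Math. Surveys Monogr. \textbf{248}, Amer. Math. Soc., 2020.

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic \textbf{12} (1977), 59--111.

[NN] Itay Neeman and Zach Norwood, Happy and mad families in $L(\mathbb R)$, J. Symb. Log. \textbf{83} (2018), 572--597.

[Pi1] David Pincus, Adding dependent choice, Ann. Math. Logic \textbf{11} (1977), 105--145.

[Pi2] David Pincus, Adding dependent choice to the prime ideal theorem, in: Logic Colloquium 76, North-Holland, 1977.

[Ra] B. Ransom, On BPI in symmetric extensions, Part I, preprint.

[ScTo] David Schrittesser and Asger T\"ornquist, The Ramsey property implies no mad families, arXiv:1904.05824.

[Ta] Eleftherios Tachtsis, The Boolean prime ideal theorem does not imply the extension of almost disjoint families to MAD families, Bull. Pol. Acad. Sci. Math. \textbf{68} (2020), 105--115.

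[To] Asger T\"ornquist, Definability and almost disjoint families, Adv. Math. \textbf{330} (2018), 61--73.

[Za] Jind\v rich Zapletal, The Boolean prime ideal theorem and Vitali sets, arXiv:2609.17087.

\end{document}
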